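\documentclass{article}

\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\title{Fractional covers by monochromatic trees of diameter four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio, Kamel, McCourt and Sheats, and later Pokrovskiy, asked whether every $r$-edge-coloured graph $G$ can be covered by $(r-1)\alpha(G)$ monochromatic trees whose diameters are bounded by an absolute constant. Ryser's Conjecture has since been disproved, so this is impossible in general, but its fractional form is a theorem of F\"uredi. We answer the fractional form of the question for every $r\geq 3$ and every independence number: \emph{diameter $4$ always suffices}. In particular, some monochromatic tree of diameter at most $4$ has at least $|V(G)|/((r-1)\alpha(G))$ vertices. We also show that for large $r$, whatever diameter is allowed, disjoint unions of complete graphs are the worst case.
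\end{abstract}

\section{Introduction}
Let $\alpha(G)$ denote the independence number of a graph $G$. If the edges of $G$ are coloured with $r$ colours, then the monochromatic stars centred in a maximum independent set cover $V(G)$, and there are at most $r\alpha(G)$ of them. The following conjecture, which goes back to Henderson's thesis~\cite{henderson}, predicted that one can do better.
\begin{conjecture}[Ryser]\label{Conjecture_Ryser}
For $r\geq 2$, the vertex set of any $r$-edge-coloured graph $G$ is the union of at most $(r-1)\alpha(G)$ monochromatic components.
\end{conjecture}
In hypergraph language this says that $\tau(\mathcal H)\leq (r-1)\nu(\mathcal H)$ whenever $\mathcal H$ is $r$-partite and $r$-uniform. It is true for $r=2$ by K\H{o}nig's Theorem and for $r=3$ by a theorem of Aharoni~\cite{aharoni}. It also holds when $\alpha(G)=1$ and $r\leq 5$ (see~\cite{dkms}), and when $\alpha(G)=2$ and $r=4$~\cite{white}.

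The stars in the trivial cover have diameter $2$, whereas a component can be arbitrarily long. Mili\'cevi\'c~\cite{milicevic} proposed that, for complete graphs, Conjecture~\ref{Conjecture_Ryser} should hold with pieces of bounded diameter. The strongest form of this idea was suggested by DeBiasio, Kamel, McCourt and Sheats~\cite{dkms}, and is the closing problem of Pokrovskiy's paper~\cite{pokrovskiy}.
\begin{question}\label{Question_absolute}
Is there an absolute constant $d$ such that $(r-1)\alpha(G)$ monochromatic trees of diameter at most $d$ always suffice to cover an $r$-edge-coloured graph $G$?
\end{question}
For $r=2$, DeBiasio, Gir\~ao, Haxell and Stein~\cite{dghs} obtained a diameter which is quadratic in $\alpha(G)$. Pokrovskiy~\cite{pokrovskiy} proved that whenever Ryser's Conjecture holds for a given $r$ and $\alpha$, it holds with the diameter bounded by a triply exponential function of these parameters.

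Ryser's Conjecture was disproved in 2026~\cite{openai1,openai2}. It fails for infinitely many $r$, already for complete graphs. So Question~\ref{Question_absolute} has a negative answer, but for a reason which has nothing to do with diameter. The bound $(r-1)\alpha(G)$ does hold for all $r$ if covers are allowed to be fractional. A \emph{fractional cover} of $G$ by a family of subgraphs gives them non-negative weights so that the subgraphs containing any given vertex have total weight at least $1$. Its \emph{size} is the sum of all the weights.
\begin{theorem}[F\"uredi, \cite{furedi81}]\label{Theorem_Furedi}
For $r\geq 2$, every $r$-edge-coloured graph $G$ has a fractional cover by monochromatic components of size at most $(r-1)\alpha(G)$.
\end{theorem}
Our main result is that in this setting the diameter needs to depend on neither $r$ nor $\alpha$.
\begin{theorem}\label{Theorem_main}
For $r\geq 3$, every $r$-edge-coloured graph $G$ has a fractional cover of size at most $(r-1)\alpha(G)$ by monochromatic trees of diameter at most $4$.
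\end{theorem}
The size is best possible for every value of $\alpha(G)$ whenever an affine plane of order $r-1$ exists. The diameter is within one of best possible. The proof does not use Theorem~\ref{Theorem_Furedi}, so it also gives a new proof of that theorem for $r\geq 3$. Averaging over the cover gives the following.
\begin{corollary}\label{Corollary_tree}
For $r\geq 3$, every $r$-edge-coloured graph $G$ on $n$ vertices contains a monochromatic tree of diameter at most $4$ with at least $\frac{n}{(r-1)\alpha(G)}$ vertices.
\end{corollary}
For complete graphs, the existence of such a subgraph of bounded diameter was a problem of Gy\'arf\'as~\cite{gyarfas}. It was solved by Ruszink\'o~\cite{ruszinko} with diameter $5$, and Letzter~\cite{letzter} improved this to $4$. Thus the case $\alpha(G)=1$ of Corollary~\ref{Corollary_tree} is Letzter's theorem, and Theorem~\ref{Theorem_main} is a common strengthening of the theorems of F\"uredi and Letzter.

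Both authors also treated \emph{local} $r$-colourings, in which any number of colours may be used as long as at most $r$ of them appear at each vertex. These correspond to $r$-uniform hypergraphs which need not be $r$-partite. We obtain the analogous common strengthening for $r\geq 4$.
\begin{theorem}\label{Theorem_local}
For $r\geq 4$, every locally $r$-edge-coloured graph $G$ has a fractional cover of size at most $(r-1+\frac1r)\alpha(G)$ by monochromatic trees of diameter at most $4$.
\end{theorem}

When there is no affine plane of order $r-1$, the best constant in Theorem~\ref{Theorem_Furedi} is not known even for complete graphs. Our last theorem shows that, for large $r$, complete graphs are the only difficulty. Write $\tau^*_d(G)$ for the least size of a fractional cover of $G$ by monochromatic trees of diameter at most $d$, where $d=\infty$ is allowed. Let $f_d(r)$ be the supremum of $\tau_d^*$ over all $r$-edge-coloured complete graphs.
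\begin{theorem}\label{Theorem_complete}
Let $2\leq d\leq \infty$. Every $r$-edge-coloured graph $G$ satisfies
$$\tau^*_d(G)\leq \max\{f_d(r),\, 8r/9\}\cdot\alpha(G).$$
Consequently, once $r$ exceeds an absolute constant, the supremum of $\tau^*_d(G)$ over $r$-edge-coloured graphs with independence number $\alpha$ is exactly $f_d(r)\alpha$.
\end{theorem}
For hypergraphs, the same argument extends a theorem of F\"uredi~\cite{furedi89} from intersecting families to arbitrary matching number. Here $\tau^*$ denotes the fractional cover number.
\begin{corollary}\label{Corollary_no_plane}
Suppose that $r\geq 11$ and that there is no projective plane of order $r-1$. Then every $r$-partite, $r$-uniform hypergraph has $\tau^*(\mathcal H)\leq \left(r-1-\frac{1}{r-1}\right)\nu(\mathcal H)$.
\end{corollary}

All of our results concern fractional covers. We do not settle the integral problem for the small values of $r$ at which Ryser's Conjecture is true or undecided, and our proof of Theorem~\ref{Theorem_main} does not extend to $r=2$.

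\section{Examples and proof ideas}\label{Section_ideas}
We begin with the standard examples. Take the complete graph on the $q^2$ points of an affine plane of order $q$, and colour each pair by the direction of the line through it. This uses $q+1$ colours and every monochromatic component has $q$ vertices, so every fractional cover has size at least $q$. Taking $\alpha$ disjoint copies with $q=r-1$ shows that Theorem~\ref{Theorem_main} and Corollary~\ref{Corollary_tree} are sharp. For Theorem~\ref{Theorem_local}, use a projective plane of order $r-1$ and give every line its own colour. Finally, if $K_n$ is split into $r$ regular graphs of degree $(n-1)/r$, then $\tau_2^*\geq r-o(1)$. So ``$4$'' cannot be replaced by ``$2$'' in Theorem~\ref{Theorem_main}.

By duality, Theorem~\ref{Theorem_main} is a statement about vertex weights $y$ for which each monochromatic ball of radius $2$ has weight at most $1$. We must show that the total weight is at most $(r-1)\alpha(G)$. For components, this can be done by passing to an extreme point of the polytope of such weightings, and using that each vertex occurs in only $r$ constraints. With balls this approach breaks down, because a vertex can lie in arbitrarily many different balls of one colour.

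We use a local argument instead. Write $N[v]$ for the closed neighbourhood of $v$. The key step is the following \emph{clique inequality}: every non-empty clique $C$ has a vertex $v$ with
\begin{equation}\label{Eq_clique}
y(C)+y(N[v])\leq 2(r-1).
\end{equation}
Since $y(N[v])\leq r$, this is trivial when $y(C)\leq r-2$. When $C$ is the whole graph, it is a weighted form of Letzter's theorem. In between, it says that a heavy clique must have a vertex with few neighbours outside the clique. The argument is organized as follows.
\begin{itemize}
\item Section~\ref{Section_weightings} sets up the dual problem.
\item Section~\ref{Section_reduction} shows that (\ref{Eq_clique}) implies the required bound on the total weight. This step ignores the colouring, which is why the diameter does not depend on $\alpha(G)$.
\item Section~\ref{Section_clique} proves (\ref{Eq_clique}), first for $r\geq 4$ and then for $r=3$.
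\item Section~\ref{Section_heavy} proves Theorem~\ref{Theorem_complete} and Corollary~\ref{Corollary_no_plane}.
\end{itemize}

\section{Fractional covers and weightings}\label{Section_weightings}
All graphs are finite, and a single vertex counts as a monochromatic tree. For a set $J$ of vertices, let $N[J]=\bigcup_{v\in J}N[v]$. For a colour $i$, let $N_i[v]$ consist of $v$ and the vertices joined to $v$ in colour $i$. The colour $i$ ball of radius $2$ around $v$ is
$$B_i(v)=\bigcup_{u\in N_i[v]}N_i[u].$$
It is spanned by a colour $i$ tree of diameter at most $4$.

A \emph{weighting} is a function $y:V(G)\to \mathbb R_{\geq 0}$, and we write $y(U)=\sum_{u\in U}y(u)$. By linear programming duality, $\tau^*_d(G)$ is the maximum of $y(V(G))$ over weightings in which every monochromatic tree of diameter at most $d$ has weight at most $1$.
\begin{definition}
A weighting $y$ is \emph{admissible} if $y(B_i(v))\leq 1$ for every vertex $v$ and every colour $i$.
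\end{definition}
\begin{observation}\label{Observation_duality}
If every admissible weighting has $y(V(G))\leq M$, then $\tau^*_4(G)\leq M$.
\end{observation}
Note that in a locally $r$-edge-coloured graph, an admissible weighting has $y(N[v])\leq r$ for all $v$.

\section{From graphs to cliques}\label{Section_reduction}
The double count in the next lemma is the one behind Fajtlowicz's bound $\alpha\geq 2n/(\Delta+\omega+1)$~\cite{fajtlowicz}. The cliques appearing in it were also used by Gy\'arf\'as and S\'ark\"ozy~\cite{gyarfassarkozy} to cover $2$-edge-coloured graphs. By breaking ties between maximum independent sets, we need information about only one vertex of each clique.
\begin{lemma}\label{Lemma_reduction}
Let $y$ be a weighting of a graph $G$. Suppose that every non-empty clique $C$ contains a vertex $u$ with $y(C)+y(N[u])\leq 2\lambda$. Then $y(V(G))\leq \lambda\alpha(G)$.
\end{lemma}
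\begin{proof}
Among the independent sets of size $\alpha(G)$, choose $I$ to minimize $\sum_{v\in I}y(N[v])$. For $v\in I$ let
$$P_v=\{u\in V(G): N[u]\cap I=\{v\}\},$$
noting that $v\in P_v$. This set is a clique, since two non-adjacent vertices of $P_v$ could replace $v$ to give a larger independent set. For every $u\in P_v$, the set $I-v+u$ is independent of size $\alpha(G)$, so the choice of $I$ gives $y(N[v])\leq y(N[u])$. Applying the hypothesis to $P_v$, we get
$$y(P_v)+y(N[v])\leq 2\lambda.$$
Since $I$ is maximal, each vertex of $G$ lies in $N[v]$ for at least one $v\in I$. If there is exactly one such $v$, then the vertex also lies in $P_v$. Therefore
\[2y(V(G))\leq \sum_{v\in I}\big(y(P_v)+y(N[v])\big)\leq 2\lambda\alpha(G).\qedhere\]
\end{proof}

\section{The clique inequality}\label{Section_clique}
We first deal with $r\geq 4$, treating ordinary and local colourings together. Following Letzter~\cite{letzter}, we take a heaviest monochromatic double star and study the edges leaving it, using the Cauchy--Schwarz argument of Mubayi~\cite{mubayi} and of Liu, Morris and Prince~\cite{lmp}. Those proofs look for a single large tree. Here we need a vertex at which the trees of all the colours are large in total, so that little room is left for neighbours outside the clique.

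\begin{lemma}\label{Lemma_four}
Let $r\geq 4$, and let $y$ be an admissible weighting of a locally $r$-edge-coloured graph $G$. Set $q=r-1$ if at most $r$ colours are used in total, and $q=r$ otherwise. Let $\theta=(r-1)/q$. Then every non-empty clique $C$ contains a vertex $v$ with
$$y(C)+y(N[v])\leq 2(r-\theta).$$
\end{lemma}
\begin{proof}
Let $\omega=y(C)$. Since $y(N[v])\leq r$ for every $v$, we may assume that $\omega>r-2\theta\geq 2$. In particular $C$ contains an edge.

Call a set of the form $(N_i[u]\cup N_i[u'])\cap C$, where $uu'$ is a colour $i$ edge inside $C$, a \emph{double star}. Let $K=(N_j[c]\cup N_j[c'])\cap C$ be a double star of maximum weight. Set $b=y(K)$ and $Y=C\setminus K$, noting that $0<b\leq 1$.

For $u\in Y$ and a colour $i$, let $a_i(u)=y(N_i[u]\cap K)$. For $v\in K$ and a colour $i$, let
$$d_i(v)=y(N_i[v]\cap Y), \qquad o_i(v)=y(N_i[v]\setminus C),\qquad \kappa_i(v)=\max\{a_i(u): u\in N_i[v]\cap Y\},$$
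where the maximum of the empty set is $0$. Let $L(v)$ be the set of colours other than $j$ which appear at $v$. Every $v\in K$ is incident with an edge of colour $j$, so $|L(v)|\leq r-1$. Set $\kappa(v)=\sum_{i\in L(v)}\kappa_i(v)$.

\begin{claim}\label{Claim_basic}
Every $v\in K$ satisfies the following.
\begin{enumerate}[(a)]
\item $d_j(v)\leq 1-b$, and $d_i(v)\leq b-\kappa_i(v)$ for all $i\in L(v)$.
\item $y(N[v])\leq r-\kappa(v)$.
\item $\omega+\kappa(v)\leq 1+(r-1)b$.
\end{enumerate}
\end{claim}
\begin{proof}
By symmetry we may suppose that $v\in N_j[c]$. Then $K\cup N_j[v]\subseteq B_j(c)$, and so
\begin{equation}\label{Eq_j}
b+d_j(v)+o_j(v)\leq 1.
\end{equation}
Next we show that for every $i\in L(v)$,
\begin{equation}\label{Eq_i}
d_i(v)+\kappa_i(v)\leq b \qquad\text{and}\qquad d_i(v)+\kappa_i(v)+o_i(v)\leq 1.
\end{equation}
If $N_i[v]\cap Y$ is empty, then $d_i(v)=\kappa_i(v)=0$ and both inequalities are clear. Otherwise choose $u\in N_i[v]\cap Y$ with $a_i(u)=\kappa_i(v)$. The sets $N_i[v]\cap Y$, $N_i[u]\cap K$ and $N_i[v]\setminus C$ are pairwise disjoint. The first two lie in the double star of the edge $uv$, and all three lie in $B_i(v)$. This proves (\ref{Eq_i}), and (a) follows.

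Since $C$ is a clique, $v$ is adjacent to all of $Y$, which gives
\begin{equation}\label{Eq_sum}
\omega=b+d_j(v)+\sum_{i\in L(v)}d_i(v).
\end{equation}
We also have $y(N[v])=\omega+o_j(v)+\sum_{i\in L(v)}o_i(v)$. So adding (\ref{Eq_j}) to the second inequality of (\ref{Eq_i}), summed over $i\in L(v)$, proves (b). Finally, (\ref{Eq_sum}) and (a) give $\omega\leq 1+(r-1)b-\kappa(v)$, which is (c).
\end{proof}

By (b), it is enough to find $v\in K$ with $\omega-\kappa(v)\leq r-2\theta$. We choose $v$ by averaging.
\begin{claim}\label{Claim_average}
Some $v\in K$ has $\sum_{i\in L(v)}d_i(v)\kappa_i(v)\geq b(\omega+b-2)/q$.
\end{claim}
\begin{proof}
For $u\in Y$, the numbers $a_i(u)$ with $i\neq j$ sum to $b-a_j(u)$, and at most $q$ of them are non-zero. Hence
\begin{align*}
\sum_{v\in K}y(v)\sum_{i\in L(v)}d_i(v)\kappa_i(v)
&\geq \sum_{v\in K}\ \sum_{i\neq j}\ \sum_{u\in N_i[v]\cap Y}y(v)y(u)a_i(u)
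=\sum_{u\in Y}y(u)\sum_{i\neq j}a_i(u)^2\\
&\geq \frac1q\sum_{u\in Y}y(u)\big(b-a_j(u)\big)^2
\geq \frac bq\sum_{u\in Y}y(u)\big(b-2a_j(u)\big)\\
&=\frac bq\sum_{v\in K}y(v)\big(\omega-b-2d_j(v)\big)
\geq \frac bq\sum_{v\in K}y(v)(\omega+b-2).
\end{align*}
The first inequality is the definition of $\kappa_i(v)$, and the second is Cauchy--Schwarz. The last equality uses $y(Y)=\omega-b$ and counts the weighted colour $j$ edges between $K$ and $Y$ from the other side. The last inequality is Claim~\ref{Claim_basic}(a). Since $y(K)>0$, the claim follows.
\end{proof}

Fix such a vertex $v$, and write $\kappa=\kappa(v)$ and $t=\kappa/b$. By Claim~\ref{Claim_basic}(a) and Cauchy--Schwarz,
$$\frac{b(\omega+b-2)}q\leq \sum_{i\in L(v)}\big(b-\kappa_i(v)\big)\kappa_i(v)\leq b\kappa-\frac{\kappa^2}{r-1}.$$
This rearranges to
$$\omega-\kappa\leq 2-b+b\,g(t), \qquad\text{where}\qquad g(x)=(q-1)x-\frac{x^2}{\theta}.$$
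On $[0,\theta]$ we have $g'(x)\geq q-3\geq 0$, and $g(\theta)=r-1-2\theta$. So if $t\leq\theta$, then
$$\omega-\kappa\leq 2+(r-2-2\theta)b\leq r-2\theta,$$
using $b\leq 1$ and $r-2-2\theta\geq 0$. If instead $t>\theta$, then Claim~\ref{Claim_basic}(c) gives
\[\omega-\kappa\leq 1+(r-1)b-2\kappa\leq 1+(r-1-2\theta)b\leq r-2\theta.\qedhere\]
\end{proof}

For $r=3$ the coefficient $r-2-2\theta$ is negative, and the proof above fails. In this case we use the structure of $3$-edge-coloured complete graphs.
\begin{lemma}\label{Lemma_three}
Let $y$ be an admissible weighting of a $3$-edge-coloured graph $G$. Then every non-empty clique $C$ contains a vertex $u$ with $y(C)+y(N[u])\leq 4$.
\end{lemma}
\begin{proof}
Let $\omega=y(C)$. For $u\in C$, let $A_i(u)$ be the colour $i$ ball of radius $2$ around $u$ in the induced graph $G[C]$. Define
$$\beta_i(u)=\max\{y(A_i(u')): u'\in N_i[u]\cap C\},\qquad \varepsilon(u)=\beta_1(u)+\beta_2(u)+\beta_3(u)-\omega.$$
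For $u'\in N_i[u]\cap C$, the ball $B_i(u')$ contains the disjoint sets $A_i(u')$ and $N_i[u]\setminus C$. Hence $y(N_i[u]\setminus C)\leq 1-\beta_i(u)$, and summing over $i$ gives $y(N[u])\leq 3-\varepsilon(u)$. So it is enough to find $u\in C$ with
$$\varepsilon(u)\geq \omega-1.$$
Fix any $v\in C$. The three balls $A_1(v),A_2(v),A_3(v)$ cover $C$.

\medskip
\noindent\textbf{Case 1: no two of these balls cover $C$.}
For each $i$, choose a vertex $w_i\in C$ lying in neither of the two balls $A_k(v)$ with $k\neq i$. Then $w_i\neq v$, and $vw_i$ has colour $i$. For $i\neq k$, the edge $w_iw_k$ does not have colour $i$, because $w_k\notin A_i(v)$. Similarly it does not have colour $k$. Thus $W=\{v,w_1,w_2,w_3\}$ spans a $K_4$ whose three perfect matchings are its three colour classes.

For each of the six edges $e=uu'$ inside $W$, let $D_e=(N_i[u]\cup N_i[u'])\cap C$, where $i$ is the colour of $e$. We claim that every $z\in C$ lies in at least three of these sets. This is clear for $z\in W$, so suppose that $z\notin W$. For each $u\in W$, let $e(u)$ be the edge of $W$ at $u$ which has the same colour as $zu$. Then $z\in D_{e(u)}$. If there were only two distinct edges $e(u)$, they would form a perfect matching of $W$, and so all four edges from $z$ to $W$ would have one colour $i$. The path $vzw_k$ would then put $w_k$ in $A_i(v)$ for $k\neq i$, which is a contradiction.

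It follows that $\sum_e y(D_e)\geq 3\omega$. Each term is at most $1$, so $\omega\leq 2$. Each $D_e$ lies in the ball of its colour around either endpoint of $e$, so
$$\sum_{u\in W}\big(\beta_1(u)+\beta_2(u)+\beta_3(u)\big)\geq 2\sum_e y(D_e)\geq 6\omega.$$
Therefore some $u\in W$ has $\varepsilon(u)\geq \omega/2\geq \omega-1$.

\medskip
\noindent\textbf{Case 2: two of the balls cover $C$.}
Say that $A_1(v)\cup A_2(v)=C$. The sets $P=C\setminus A_2(v)$ and $Q=C\setminus A_1(v)$ are disjoint, and each has weight at least $\omega-1$. Split them according to the colour of the edge to $v$, as $P=P_1\cup P_3$ and $Q=Q_2\cup Q_3$. Since $P_3\cup Q_3\subseteq A_3(v)$, we have
\begin{equation}\label{Eq_v}
\varepsilon(v)\geq y(P_3)+y(Q_3).
\end{equation}
If $P_1$ or $Q_2$ is empty, then (\ref{Eq_v}) finishes the proof. So we can choose $p\in P_1$ and $w\in Q_2$.

No edge between $P_1$ and $Q$ has colour $1$, as $Q$ avoids $A_1(v)$. Likewise, no edge between $Q_2$ and $P$ has colour $2$. In particular, all edges between $P_1$ and $Q_2$ have colour $3$. We have $\beta_1(p)\geq y(A_1(v))=\omega-y(Q)$, and $Q\subseteq A_2(p)\cup A_3(p)$. Hence
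\begin{equation}\label{Eq_p}
\varepsilon(p)\geq y(P\cap A_2(p))+y(P\cap A_3(p)).
\end{equation}
If $P\subseteq A_3(p)$, then (\ref{Eq_p}) finishes the proof. By symmetry, we are also done if $Q\subseteq A_3(w)$. So assume that neither inclusion holds.

Take $z\in Q\setminus A_3(w)$. Since $P_1\subseteq N_3[w]$, no edge from $z$ to $P_1$ has colour $3$. All these edges therefore have colour $2$, which gives $P_1\subseteq A_2(p)$. We also have $P_1\subseteq A_3(p)$, using paths through $w$. So (\ref{Eq_p}) gives $\varepsilon(p)\geq 2y(P_1)$. Symmetrically, $\varepsilon(w)\geq 2y(Q_2)$. Together with (\ref{Eq_v}), these give
$$2\varepsilon(v)+\varepsilon(p)+\varepsilon(w)\geq 2y(P)+2y(Q)\geq 4(\omega-1).$$
Thus one of $v$, $p$ and $w$ is the required vertex.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Theorem_main} and~\ref{Theorem_local}]
Let $y$ be an admissible weighting of $G$. In the setting of Theorem~\ref{Theorem_main}, Lemmas~\ref{Lemma_four} and~\ref{Lemma_three} show that the hypothesis of Lemma~\ref{Lemma_reduction} holds with $\lambda=r-1$. In the setting of Theorem~\ref{Theorem_local}, Lemma~\ref{Lemma_four} shows that it holds with $\lambda=r-\frac{r-1}{r}=r-1+\frac1r$. In both cases $y(V(G))\leq\lambda\alpha(G)$, and Observation~\ref{Observation_duality} completes the proof.
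\end{proof}

\section{Heavy cliques}\label{Section_heavy}
To prove Theorem~\ref{Theorem_complete}, we refine the count in Lemma~\ref{Lemma_reduction} so that very heavy cliques are not charged for their neighbours at all. We use the following form of Haxell's theorem on independent transversals.
\begin{theorem}[Haxell, \cite{haxell95,haxell01}]\label{Theorem_Haxell}
Let $V_1,\dots,V_n$ partition the vertex set of a graph $H$, and suppose that no independent set meets every part. Then there are a non-empty $T\subseteq\{1,\dots,n\}$ and a set $X$ of at most $2|T|-2$ vertices such that every vertex of $\bigcup_{i\in T}V_i$ has a neighbour in $X$.
\end{theorem}
Applying this theorem to cliques whose size is close to the maximum degree is an idea of Rabern~\cite{rabern} and King~\cite{king}. Hou and Wang~\cite{houwang} have recently used independent transversals to study the independence number of unweighted graphs in this regime. We therefore claim no priority for the next lemma, and we have not optimized its constant. We include a proof of the weighted form that we need.

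\begin{lemma}\label{Lemma_heavy}
Let $\omega\geq 8/9$, and let $y$ be a weighting of a graph $G$. Suppose that $y(N[v])\leq 1$ for every vertex $v$, and that $y(C)\leq\omega$ for every clique $C$. Then $y(V(G))\leq\omega\alpha(G)$.
\end{lemma}
\begin{proof}
Consider a counterexample with as few vertices as possible. For any non-empty independent set $J$ we have $\alpha(G-N[J])\leq\alpha(G)-|J|$, so minimality gives $y(N[J])>8|J|/9$. Taking $|J|=2$ and $|J|=3$, we obtain
\begin{align}
y(N[k]\cap N[u])&<2/9 &&\text{for every independent pair $\{k,u\}$,}\label{Eq_pair}\\
y\big(N[k]\cap (N[u]\cup N[u'])\big)&<1/3 &&\text{for every independent triple $\{k,u,u'\}$.}\label{Eq_triple}
\end{align}
Call a clique \emph{heavy} if its weight is at least $7/9$. A \emph{frame} consists of a family $\mathcal K$ of pairwise disjoint heavy cliques and an independent set $S$, such that $N[S]$ meets no member of $\mathcal K$ and $|\mathcal K|+|S|=\alpha(G)$. Frames exist, since we may take $\mathcal K=\emptyset$. Choose one with $|\mathcal K|$ as large as possible.

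For $K\in\mathcal K$, let $K^*=\{u: K\subseteq N[u]\}$. This set contains $K$, and it is a clique by (\ref{Eq_pair}). Let $R$ be the set of vertices lying in no $K^*$, noting that $S\subseteq R$.
\begin{claim}
If $J\subseteq R$ is independent and $|J\setminus S|\leq 2$, then $|J|\leq |S|$.
\end{claim}
\begin{proof}
Let $K\in\mathcal K$. For every $u\in R$ there is some $k\in K\setminus N[u]$, so (\ref{Eq_pair}) gives $y(K\cap N[u])<2/9$. Since $N[S]$ avoids $K$, it follows that $K'=K\setminus N[J]$ is non-empty. Applying (\ref{Eq_pair}) or (\ref{Eq_triple}) to a vertex of $K'$ and the vertices of $J\setminus S$, we get $y(K\cap N[J])<1/3$. Hence $y(K')>4/9$.

Let $H$ be the graph on the union of the sets $K'$ whose edges are the edges of $G$ joining different sets. A vertex of a heavy clique has neighbours of total weight at most $2/9$ outside that clique. So for $m\geq 1$, the neighbours in $H$ of any $2m-2$ vertices have total weight less than $4m/9$, and cannot include $m$ of the sets $K'$. By Theorem~\ref{Theorem_Haxell}, we can choose one vertex from each $K'$ so as to form an independent set. Its union with $J$ is independent in $G$, and so $|\mathcal K|+|J|\leq\alpha(G)$.
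\end{proof}
Taking $J=S+u$ in the claim shows that $R\subseteq N[S]$. For $v\in S$, let $Q_v=\{u\in R: N[u]\cap S=\{v\}\}$. Taking $J=S-v+u+u'$ shows that $Q_v$ has no two non-adjacent vertices $u,u'$, so it is a clique. It is not heavy, since otherwise $\mathcal K\cup\{Q_v\}$ and $S-v$ would form a frame with more cliques. Counting as in Lemma~\ref{Lemma_reduction},
$$2y(R)\leq \sum_{v\in S}\big(y(Q_v)+y(N[v])\big)\leq \frac{16}9|S|.$$
Thus $y(V(G))\leq \omega|\mathcal K|+\frac89|S|\leq\omega\alpha(G)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem_complete}]
Let $y$ be a weighting in which every monochromatic tree of diameter at most $d$ has weight at most $1$. Since $d\geq 2$, we have $y(N[v])\leq r$ for all $v$. Every clique $C$ has $y(C)\leq\tau^*_d(G[C])\leq f_d(r)$. Applying Lemma~\ref{Lemma_heavy} to $y/r$ proves the inequality.

For large $r$, the Prime Number Theorem gives a prime $q$ with $8r/9\leq q\leq r-1$. The affine plane of order $q$ then shows that $f_d(r)\geq 8r/9$ for every $d$, so $\tau^*_d(G)\leq f_d(r)\alpha(G)$. Disjoint unions of complete graphs show that this bound cannot be lowered.
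\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary_no_plane}]
F\"uredi~\cite{furedi89} proved that if there is no projective plane of order $r-1$, then every intersecting $r$-partite, $r$-uniform hypergraph has $\tau^*\leq r-1-\frac1{r-1}$. For $r\geq 11$ this number is at least $8r/9$.

Let $G$ be the graph on $E(\mathcal H)$ in which intersecting edges are adjacent, so that $\alpha(G)=\nu(\mathcal H)$. A maximum fractional matching $y$ of $\mathcal H$ is a weighting of $G$ with total weight $\tau^*(\mathcal H)$. Closed neighbourhoods have weight at most $r$, and by F\"uredi's theorem cliques have weight at most $r-1-\frac1{r-1}$. Now apply Lemma~\ref{Lemma_heavy} to $y/r$.
\end{proof}

\section{Concluding remarks}
It is natural to ask whether ``$4$'' can be replaced by ``$3$'' in Theorem~\ref{Theorem_main}. Blowing up vertices shows that, for complete graphs, this amounts to Gy\'arf\'as's question~\cite{gyarfas} of whether every $r$-edge-coloured $K_n$ has a monochromatic double star on $n/(r-1)$ vertices. By Theorem~\ref{Theorem_complete} with $d=3$, a positive answer for some $r\geq 9$ gives the same answer for that $r$ and every independence number.

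The restriction to $r\geq 3$ is needed in our proof, because the clique inequality is false for two colours. To see this, take a red clique $C$ on $m\geq 3$ vertices, each of weight $1/m$. Attach to each of them, by a blue edge, its own leaf of weight $1-1/m$. This weighting is admissible, but $y(C)+y(N[v])=3-1/m$ for every $v\in C$.

Finally, our method does not round fractional covers to integral ones. The case of Question~\ref{Question_absolute} which we would most like to settle is $r=3$, where the integral bound holds by Aharoni's theorem. Can every $3$-edge-coloured graph $G$ be covered by $2\alpha(G)$ monochromatic trees whose diameter does not depend on $\alpha(G)$? Theorem~\ref{Theorem_main} shows that no counterexample can be certified merely by weighting the vertices.

\begin{thebibliography}{99}

\bibitem{aharoni}
R.~Aharoni. Ryser's conjecture for tripartite 3-graphs. \emph{Combinatorica}, 21:1--4, 2001.

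\bibitem{dghs}
L.~DeBiasio, A.~Gir\~ao, P.~Haxell, and M.~Stein. A bounded diameter strengthening of K\H{o}nig's theorem. \emph{SIAM Journal on Discrete Mathematics}, 39:1269--1273, 2025.

\bibitem{dkms}
L.~DeBiasio, Y.~Kamel, G.~McCourt, and H.~Sheats. Generalizations and strengthenings of Ryser's conjecture. \emph{Electronic Journal of Combinatorics}, 28(4):P4.37, 2021.

\bibitem{fajtlowicz}
S.~Fajtlowicz. On the size of independent sets in graphs. \emph{Congressus Numerantium}, 21:269--274, 1978.

\bibitem{furedi81}
Z.~F\"uredi. Maximum degree and fractional matchings in uniform hypergraphs. \emph{Combinatorica}, 1:155--162, 1981.

\bibitem{furedi89}
Z.~F\"uredi. Covering the complete graph by partitions. \emph{Discrete Mathematics}, 75:217--226, 1989.

\bibitem{gyarfas}
A.~Gy\'arf\'as. Large monochromatic components in edge colorings of graphs: a survey. In \emph{Ramsey Theory: Yesterday, Today, and Tomorrow}. Birkh\"auser, 2011.

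\bibitem{gyarfassarkozy}
A.~Gy\'arf\'as and G.~N. S\'ark\"ozy. Bounded diameter variations of Ryser's conjecture. arXiv:2505.02564, 2025.

\bibitem{haxell95}
P.~E. Haxell. A condition for matchability in hypergraphs. \emph{Graphs and Combinatorics}, 11:245--248, 1995.

\bibitem{haxell01}
P.~E. Haxell. A note on vertex list colouring. \emph{Combinatorics, Probability and Computing}, 10:345--347, 2001.

\bibitem{henderson}
J.~R. Henderson. \emph{Permutation Decomposition of (0,1)-Matrices and Decomposition Transversals}. PhD thesis, Caltech, 1971.

\bibitem{houwang}
X.~Hou and X.~Wang. Independence number, clique number, and maximum degree. arXiv:2611.27126, 2026.

\bibitem{king}
A.~D. King. Hitting all maximum cliques with a stable set using lopsided independent transversals. \emph{Journal of Graph Theory}, 67:300--305, 2011.

\bibitem{letzter}
S.~Letzter. Large monochromatic triple stars in edge colourings. \emph{Journal of Graph Theory}, 80:323--328, 2015.

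\bibitem{lmp}
H.~Liu, R.~Morris, and N.~Prince. Highly connected monochromatic subgraphs of multicolored graphs. \emph{Journal of Graph Theory}, 61:22--44, 2009.

\bibitem{milicevic}
L.~Mili\'cevi\'c. Covering complete graphs by monochromatically bounded sets. \emph{Applicable Analysis and Discrete Mathematics}, 13:85--110, 2019.

\bibitem{mubayi}
D.~Mubayi. Generalizing the Ramsey problem through diameter. \emph{Electronic Journal of Combinatorics}, 9, 2002.

\bibitem{openai1}
OpenAI. A counterexample to Ryser's covering conjecture. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{openai2}
OpenAI. Balanced counterexamples to Ryser's conjecture at prime orders. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{pokrovskiy}
A.~Pokrovskiy. Bounded diameter monochromatic component covers. arXiv:2507.05842, 2025.

\bibitem{rabern}
L.~Rabern. On hitting all maximum cliques with an independent set. \emph{Journal of Graph Theory}, 66:32--37, 2011.

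\bibitem{ruszinko}
M.~Ruszink\'o. Large components in $r$-edge-colorings of $K_n$ have diameter at most five. \emph{Journal of Graph Theory}, 69:337--340, 2012.

\bibitem{white}
P.~White. Tuza's Ryser-conjecture claim for four-partite hypergraphs with matching number two. arXiv:2609.14281, 2026.

\end{thebibliography}

\end{document}
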